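# Tree decompositions indexed by spanning trees: a short proof with a quadratic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using Simon's Factorization Theorem, Bourneuf, Joret, Micek, Milanič and Pilipczuk proved that every connected graph of pathwidth less than $k$ has a tree decomposition of width $2^{O(k^2)}$ that is indexed by a spanning tree of the graph and has every vertex in its own bag. We give a one-page proof from the definitions. It yields width at most $k^2-1$, which also answers the question of whether a polynomial bound exists.

## 1. Introduction

Graphs are finite and simple, and connected graphs are nonempty. A *tree decomposition* of a graph $G$, *indexed by* a tree $T$, assigns a *bag* $W(x)\subseteq V(G)$ to each $x\in V(T)$ so that:

- for each vertex $u$ of $G$, the set $\{x : u\in W(x)\}$ induces a nonempty subtree of $T$;
- each edge of $G$ has both ends in some bag.

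Its *width* is the largest size of a bag minus one. The *treewidth* of $G$ is the least width of a tree decomposition of $G$. The *pathwidth* is the least width of a *path decomposition*, that is, a tree decomposition indexed by a path.

### Previous results

Dvořák [5] asked whether every connected graph $G$ has a tree decomposition indexed by a subgraph of $G$ whose width is polynomial in the treewidth of $G$. Blanco, Cook, Hatzel, Hilaire, Illingworth and McCarty [1] showed that no function of the treewidth suffices. The version in which every vertex must lie in its own bag had already been refuted by Hickingbotham [7].

Blanco et al. asked whether a polynomial, or at least some function, of the *pathwidth* suffices. Bourneuf, Joret, Micek, Milanič and Pilipczuk [3, Theorem 1] proved that some function does, even if the tree must be spanning and every vertex must lie in its own bag. For pathwidth less than $k$ their bound is $2^{O(k^2)}$, and they left the existence of a polynomial bound open. Following Bojańczyk and Pilipczuk [2], they apply Simon's Factorization Theorem to a finite semigroup of abstractions of graphs with interfaces. To our knowledge, theirs is the only previous proof.

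### What is new

We give a short elementary proof of the theorem of [3], with a quadratic bound.

> **Theorem.** Let $k\ge 1$. Every connected graph $G$ of pathwidth less than $k$ has a tree decomposition of width at most $k^2-1$ that is indexed by a spanning tree of $G$ and in which every vertex belongs to its own bag.

We keep the outline of [3]: cut the graph into consecutive pieces, treat the pieces by induction, join their trees, and show that the joining is local. The new ingredient is the rule for cutting. We scan the vertices from left to right and *end a piece as soon as one of its components has the full width*. This one rule does two jobs.

- Before the last vertex of the piece is added, every component has smaller width, so induction on $k$ applies.
- After it is added, one component contains a whole bag, and so separates the earlier pieces from the later ones. This gives locality.

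The rule replaces the interface graphs, the semigroup and Simon's theorem. The proof uses no outside result.

Two related works deserve mention. For the basis number of graphs of bounded pathwidth, Geniet and Giocanti [6] used Simon's theorem, while Miraftab, Morin and Yuditsky [9] gave a direct argument, different from ours. Chudnovsky, Lokshtanov and Nevo [4] use decompositions into consecutive, simpler, connected pieces in their work on bandwidth.

## 2. The proof

Let $G$ be a connected graph whose vertices are linearly ordered. Subgraphs inherit the order. For a tree $T$, write $uTv$ for the path in $T$ from $u$ to $v$, including its ends. For vertices $x,y$ and a spanning tree $T$ of $G$, define

$$
\begin{aligned}
B_G(y)&=\{y\}\cup\{u : \text{there is an edge } uv \text{ of } G \text{ with } u<y\le v\},\\
W_{G,T}(x)&=\{x\}\cup\{u : \text{there is an edge } uv \text{ of } G \text{ with } u<v \text{ and } x\in uTv\}.
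\end{aligned}
$$

The sets $B_G(y)$ come from the standard description of pathwidth by vertex separation [8]. The sets $W_{G,T}(x)$ will be our bags.

> **Lemma.** Let $G$ be a connected ordered graph with $|B_G(y)|\le k$ for all $y$. Then $G$ has a spanning tree $T$ with $|W_{G,T}(x)|\le k^2$ for all $x$.

**Proof.** We use induction on $k$. If $k=1$, then $G$ has no edges, so it is a single vertex and the claim holds. Let $k\ge2$.

Call a connected subgraph $K$ of $G$ *full* if $|B_K(y)|=k$ for some $y\in V(K)$. Since $B_K(y)\subseteq B_G(y)$ always holds, a connected subgraph that is not full satisfies the hypothesis of the lemma for $k-1$.

*The tree.* Scan the vertices in increasing order and cut them into consecutive intervals $V_1,\dots,V_m$, ending $V_i$ as soon as $G[V_i]$ has a full component, or when the vertices run out. Let $a_i$ and $z_i$ be the first and last vertices of $V_i$, and put $V_0=V_{m+1}=\emptyset$.

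No component $H$ of $G[V_i]-z_i$ is full. By induction, each such $H$ has a spanning tree $T_H$ with $|W_{H,T_H}(x)|\le(k-1)^2$ for all $x\in V(H)$. Start with the forest formed by all these trees. First extend it to a spanning tree of each component of each $G[V_i]$. Then extend the resulting forest to a spanning tree $T$ of $G$. By construction:

**(1)** *If $u$ and $v$ lie in the same component of $G[V_i]$, then $uTv$ lies in that component.*

*Locality.* We claim:

**(2)** *If $uv$ is an edge of $G$ and $x\in V_i$ lies on $uTv$, then $u,v\in V_{i-1}\cup V_i\cup V_{i+1}$.*

Suppose not. By the symmetry between $u$ and $v$, we may assume that some interval $V_j$ lies strictly between $x$ and $u$. Then $j<m$, so $G[V_j]$ has a full component $K$. Choose $y\in V(K)$ with $|B_K(y)|=k$. As $|B_G(y)|\le k$, we have
$$B_G(y)=B_K(y)\subseteq V(K).$$

Every walk in $G$ between $x$ and $u$ uses an edge $st$ with $s<y\le t$. Then $s\in B_G(y)$, so the walk meets $K$. Apply this to $xTu$, and to $xTv$ followed by the edge $vu$. Since $u\notin V(K)$, both $xTu$ and $xTv$ meet $K$. Thus $x$ lies on the path in $T$ between two vertices of $K$. By (1), $x\in V(K)\subseteq V_j$, a contradiction.

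*Counting.* Fix $x\in V_i$, and let $uv$ be an edge of $G$ with $u<v$ and $x\in uTv$. The vertices $u$ and $v$ cannot both precede $V_i$: by (2) they would both lie in $V_{i-1}$, and then by (1) so would $x$. Likewise, they cannot both follow $V_i$. Hence $a_i\le v$ and $u\le z_i$. At least one of the following cases occurs.

- $u<a_i$. Then $u\in B_G(a_i)\setminus\{a_i\}$.
- $z_i\le v$. Then $u\in B_G(z_i)$.
- $a_i\le u<v<z_i$. Then $uv$ is an edge of a component $H$ of $G[V_i]-z_i$, and $uTv=uT_Hv$. So $H$ is the component containing $x$, and $u\in W_{H,T_H}(x)$.

The vertex $x$ itself lies in $B_G(z_i)$ if $x=z_i$, and otherwise in $W_{H,T_H}(x)$ for the component $H$ containing it. Therefore
$$|W_{G,T}(x)|\le (k-1)+k+(k-1)^2=k^2. \qquad\blacksquare$$

**Proof of the Theorem.** Let $X_1,\dots,X_r$ be the bags of a path decomposition of $G$, in order, each of size at most $k$. Order the vertices by the first bag containing them, breaking ties arbitrarily.

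Let $X_t$ be the first bag containing a vertex $y$, and let $uv$ be an edge with $u<y\le v$. Then $u$ lies in a bag of index at most $t$. It also shares a bag with $v$, and that bag has index at least $t$. So $u\in X_t$. Thus $B_G(y)\subseteq X_t$, and the Lemma gives a spanning tree $T$ with $|W_{G,T}(x)|\le k^2$ for all $x$.

Give each $x\in V(T)$ the bag $W_{G,T}(x)$, which contains $x$. The nodes whose bags contain a given vertex $u$ are $u$ itself and the vertices of some paths of $T$ starting at $u$, so they induce a nonempty subtree. An edge $uv$ with $u<v$ has both ends in $W_{G,T}(v)$. Hence these bags form the required tree decomposition. $\blacksquare$

## 3. Remarks

Given a path decomposition of width less than $k$, the construction runs in polynomial time, with an exponent independent of $k$. Indeed, the recursion has depth at most $k$, and the calls at each depth are made on disjoint vertex sets.

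The complete graph $K_k$ shows that the bound in the Theorem cannot be lower than $k-1$. We do not know whether a linear bound holds.
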